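# A short proof that the tetrahedral partition of the sphere has least perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Engelstein's theorem that the regular tetrahedral partition is the unique least-perimeter partition of the sphere into four equal areas. Beyond the standard existence and regularity theorem, it uses only the isoperimetric inequality and the Gauss–Bonnet formula. An edge-counting identity and an integrality argument replace the curvature estimates and the structure theorems of the original proof.

## 1. Introduction

A *partition* of the unit sphere $\mathbb S^2$ is a finite network of curves, called *edges*, whose complementary components, called *faces*, are distributed among several *regions*. Every edge separates two different regions. A region may have any number of faces, faces need not be simply connected, and the network need not be connected. The *perimeter* of the partition is the total length of its edges.

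The *tetrahedral partition* is the radial projection of an inscribed regular tetrahedron. It consists of four geodesic triangles with angles of $120^\circ$. Each of its six edges has length $\arccos(-1/3)=109.47\ldots^\circ<110^\circ$, so its perimeter is less than $11\pi/3$.

**Theorem** (Engelstein [3]). *Every partition of $\mathbb S^2$ into four regions of equal area has perimeter at least $6\arccos(-1/3)$. Equality holds only for the tetrahedral partition, up to isometry and relabeling.*

### Previous proofs

Quinn [11, Thm. 5.2] proved that a minimizer is tetrahedral if its highest-pressure region is connected. Engelstein [3] removed that hypothesis. He shows successively that three of the regions contain large triangles, bounds two sides of one of these triangles, and derives four curvature estimates, the last two of which are incompatible. His proof relies on Quinn's theorem and on Quinn's exclusion of digons [11, Lemma 2.11]. It is the most elementary previous proof that we know.

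The theorem also follows from several later and much more general results:

- Lawlor [5] proved the triple bubble theorem on $\mathbb S^2$ for arbitrary areas.
- Milman and Neeman [7] proved the Gaussian multi-bubble theorem. Taking cones gives the equal-volume case on $\mathbb S^n$ for up to $n+2$ regions [8, §1.1].
- Preprints of December 2026 by Wang [12], by Lu, Wang, Xia and Zhang [6], and by Xu [13] treat the full spherical multi-bubble conjecture. They derive a sharp moment inequality from a concavity theorem for Gram matrices, and then apply a maximum principle over conformal deformations.

### What is new

The contribution of this note is a simpler proof. Split a highest-pressure region into its largest face $F$ and the remainder $S$. There are two new steps.

1. One identity shows that *each other region shares more boundary with $F$ than with $S$* (Step 2). Hence the boundary of $S$ has no more total curvature than that of $F$, whatever the pressures are.
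2. By Gauss–Bonnet, the area of $S$ plus the total curvature of its edges is an integer multiple of $\pi/3$. The comparison with $F$ places this number in $[0,\pi/3)$, so $S$ is empty (Step 3).

We do not use Quinn's theorem, the exclusion of digons, or any numerical bound on curvature. We do not need to examine the faces of the lower-pressure regions. There is no second variation and there are no combinatorial types to enumerate.

Some ingredients are borrowed. Step 1 is a coarse form of [3, Prop. 3.5], and we prove it here. Applying Gauss–Bonnet to the highest-pressure region is Quinn's idea [11, Lemma 5.12]. Regrouping components before applying the isoperimetric inequality is in the spirit of Hutchings's component bound for double bubbles [4].

## 2. Standard facts and notation

We quote three classical results, all of which are also used in [3].

**Existence and regularity** (Morgan [9, Thm. 2.3 and Cor. 3.3]). On a smooth compact Riemannian surface, there is a least-perimeter partition into regions of any prescribed positive areas summing to the total area. Any such minimizer consists of finitely many constant-curvature curves meeting in threes at $120^\circ$ at finitely many points. (We allow closed edges without vertices.)

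**Isoperimetric inequality** (Bernstein [1]; see also [2, 10]). A subset of $\mathbb S^2$ of area $A$ with piecewise smooth boundary, connected or not, has boundary length at least $\sqrt{A(4\pi-A)}$.

**Gauss–Bonnet formula.** If a domain in $\mathbb S^2$ has area $A$, Euler characteristic $\chi$, and $n$ corners, all with interior angle $120^\circ$, then $A+\int\kappa+n\pi/3=2\pi\chi$. Here $\kappa$ is the geodesic curvature of the boundary, positive where the domain is convex.

Fix a least-perimeter partition into four equal areas. It suffices to show that it is tetrahedral. Three distinct regions meet at each vertex, so the closure of each face is a compact surface with corners.

### Pressures

There are numbers $p(X)$, one for each region $X$, such that every edge between $X$ and $Y$ has curvature $p(X)-p(Y)$ as part of the boundary of $X$.

This is the usual Lagrange multiplier rule. Let an edge $e$ separate the regions $X_e$ and $Y_e$, and let $\kappa_e$ be its curvature as part of the boundary of $X_e$. Deform the interior of each edge by a small bump that transfers signed area $t_e$ from $Y_e$ to $X_e$. The four areas are affine functions of $t=(t_e)$, and the perimeter has gradient $(\kappa_e)$ at $t=0$. By minimality, this gradient is a linear combination of the gradients of the four areas. Calling the coefficients $p(X)$ gives $\kappa_e=p(X_e)-p(Y_e)$.

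### Normalization

**From now on, all lengths and all areas are multiplied by $6/\pi$.** Curvatures are left unchanged. The sphere then has area $24$, each region has area $6$, and comparison with the tetrahedral partition shows that the perimeter $L$ satisfies

$$2L\le 44. \tag{1}$$

Let $U$ be a union of faces. Write $|U|$ for its area and $P(U)$ for the total length of the edges that have $U$ on exactly one side. Write $K(U)$ for the integral of the curvature over those edges, viewed as the boundary of $U$. For disjoint unions of faces $U$ and $V$, write $\ell(U,V)$ for the total length of the edges between them.

The isoperimetric inequality becomes

$$P(U)\ge b(|U|),\qquad b(a)=\sqrt{a(24-a)}. \tag{2}$$

The function $b$ is concave, and it is increasing on $[0,12]$. For a face $C$ with $n(C)$ corners, Gauss–Bonnet becomes

$$|C|+K(C)+2n(C)=12\chi(C). \tag{3}$$

We need only four values of $b$:

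$$b(1)=\sqrt{23}>4.79,\qquad b(5)=\sqrt{95}>9.74,$$
$$b(6)=\sqrt{108}>10.39,\qquad b(11)=\sqrt{143}>11.95.$$

## 3. Proof of the theorem

Let $R$ be any region of highest pressure, and let $F$ be a face of $R$ of largest area. Let $S$ be the union, possibly empty, of the other faces of $R$. Put $s=|S|$, so that $|F|=6-s$.

### Step 1. We have $s<1$.

Otherwise every face of $R$ has area at most $5$. Then some union $U$ of faces of $R$ has area $u\in[1,5]$: take a single face of area at least $1$ if there is one, and otherwise add faces until the total first reaches $1$. Faces of $R$ share no edges, so (2) and concavity give

$$P(R)=P(U)+P(R\setminus U)\ge b(u)+b(6-u)\ge b(1)+b(5).$$

Adding the perimeters of the other three regions gives

$$2L\ge b(1)+b(5)+3b(6)>45,$$

contrary to (1).

### Step 2. For every region $X\ne R$, we have $\ell(F,X)>\ell(S,X)$.

Let $Y$ and $Z$ be the remaining two regions. Then

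$$P(F)+P(S\cup X)+P(F\cup Y)+P(F\cup Z)=2L+2\ell(F,X)-2\ell(S,X). \tag{4}$$

Indeed, there are no edges between $F$ and $S$, and the left side counts the other types of edge as follows.

| Edge type | $FX$ | $SX$ | $FY$ | $FZ$ | $SY$ | $SZ$ | $XY$ | $XZ$ | $YZ$ |
|---|---|---|---|---|---|---|---|---|---|
| $P(F)$ | 1 | 0 | 1 | 1 | 0 | 0 | 0 | 0 | 0 |
| $P(S\cup X)$ | 1 | 0 | 0 | 0 | 1 | 1 | 1 | 1 | 0 |
| $P(F\cup Y)$ | 1 | 0 | 0 | 1 | 1 | 0 | 1 | 0 | 1 |
| $P(F\cup Z)$ | 1 | 0 | 1 | 0 | 0 | 1 | 0 | 1 | 1 |
| Total | **4** | **0** | 2 | 2 | 2 | 2 | 2 | 2 | 2 |

The four sets in (4) have areas $6-s$, $6+s$, $12-s$ and $12-s$, where $0\le s<1$. By (2) and the monotonicity of $b$, the left side of (4) is at least

$$b(5)+b(6)+2b(11)>9.74+10.39+23.90>44\ge 2L.$$

Hence $\ell(F,X)>\ell(S,X)$. In particular, $F$ borders all three other regions.

### Step 3. The set $S$ is empty and $K(F)=0$.

Multiply the inequality of Step 2 by $p(R)-p(X)\ge0$ and sum over $X\neq R$. This gives

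$$K(F)\ge K(S)\ge 0. \tag{5}$$

The left side of (3) is therefore positive for $C=F$. So $\chi(F)>0$, and $F$ is a disk. Its single boundary curve borders three different regions, so $n(F)\ge3$. Now (3) gives

$$K(F)=s+6-2n(F)\le s. \tag{6}$$

By (5), (6) and Step 1,

$$0\le s\le s+K(S)\le 2s<2.$$

On the other hand, summing (3) over the faces of $S$ shows that $s+K(S)$ is an even integer. It must be zero, so $s=0$ and $S$ is empty. Then (5) and (6) give $K(F)=0$ and $n(F)=3$.

### Step 4. The partition is tetrahedral.

We have shown that $R=F$ is a disk with three corners and that

$$0=K(F)=\sum_{X\ne R}\bigl(p(R)-p(X)\bigr)\,\ell(F,X).$$

Each $\ell(F,X)$ is positive and each pressure difference is nonnegative. So all four pressures are equal, and every edge is geodesic.

Every region now has highest pressure, so Steps 1–3 apply to each of them. Thus each region is a single geodesic triangle with three angles of $120^\circ$. A spherical triangle is determined up to congruence by its angles, so each region is congruent to a face of the tetrahedral partition. The triangles meet edge to edge, so the other three are the reflections of $R$ in its three sides. This is the tetrahedral partition. $\blacksquare$

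**Remark.** Section 3 uses minimality only through the equilibrium conditions and the bound (1). It therefore proves slightly more. Suppose that a partition of $\mathbb S^2$ into four equal areas has edges meeting in threes at $120^\circ$, with curvatures given by pressure differences. If its perimeter, in ordinary units, is at most $11\pi/3$, then it is tetrahedral. No stability assumption is needed. Some bound on the perimeter is necessary, as the equal-area partition by three parallel circles shows.

## References

[1] F. Bernstein, Über die isoperimetrische Eigenschaft des Kreises auf der Kugeloberfläche und in der Ebene, *Math. Ann.* 60 (1905), 117–136.

[2] Yu. D. Burago and V. A. Zalgaller, *Geometric Inequalities*, Springer, 1988.

[3] M. Engelstein, The least-perimeter partition of a sphere into four equal areas, *Discrete Comput. Geom.* 44 (2010), 645–653. Numbering follows arXiv:0903.4097.

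[4] M. Hutchings, The structure of area-minimizing double bubbles, *J. Geom. Anal.* 7 (1997), 285–304.

[5] G. R. Lawlor, Perimeter-minimizing triple bubbles in the plane and the 2-sphere, *Anal. Geom. Metr. Spaces* 7 (2019), 45–61.

[6] C. Lu, G. Wang, C. Xia and X. Zhang, Spherical and Euclidean multi-bubble problem: critical case, arXiv:2612.11573 (2026).

[7] E. Milman and J. Neeman, The Gaussian double-bubble and multi-bubble conjectures, *Ann. of Math.* 195 (2022), 89–206.

[8] E. Milman and J. Neeman, The structure of isoperimetric bubbles on $\mathbb R^n$ and $\mathbb S^n$, *Acta Math.* 234 (2025); arXiv:2205.09102.

[9] F. Morgan, Soap bubbles in $\mathbb R^2$ and in surfaces, *Pacific J. Math.* 165 (1994), 347–361.

[10] R. Osserman, The isoperimetric inequality, *Bull. Amer. Math. Soc.* 84 (1978), 1182–1238.

[11] C. Quinn, Least-perimeter partitions of the sphere, *Rose-Hulman Undergrad. Math. J.* 8 (2007), no. 2. Numbering as cited in [3].

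[12] Z. Wang, Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue, arXiv:2612.10723 (2026).

[13] Z.-F. Xu, The critical case of the spherical and Euclidean multi-bubble inequalities, arXiv:2612.13811 (2026).
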